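\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,paralist,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lk}{\operatorname{lk}}

\title{\vspace{-2em}Recognizing Collapsible 3-Balls and\\ Locally Constructible 3-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use spanning trees and dual polyhedra to determine how hard it is to collapse a triangulated $3$-manifold. First, we prove that deciding whether a simplicial $3$-ball is collapsible is NP-complete, and that the same holds for deciding whether a simplicial $3$-sphere is locally constructible. Second, we prove that for every $\varepsilon>0$ it is NP-hard to approximate the least number of critical faces of a discrete Morse function on a $3$-sphere with $N$ tetrahedra within a factor $N^{1-\varepsilon}$. The second result extends to the triangulations of any fixed closed $3$-manifold.
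\end{abstract}

\section{Introduction}
Collapses were introduced by Whitehead \cite{Whitehead} as a combinatorial substitute for deformation retractions. Forman's discrete Morse theory \cite{Forman} measures how far a complex is from being collapsible by counting critical faces, and finding few critical faces has become a basic task of computational topology. For surfaces the task is easy: every triangulated disk is collapsible, and an optimal discrete Morse function on a surface can be found in linear time \cite{LLT}.

In dimension three, the answer depends on the triangulation. Some $3$-balls are not collapsible \cite{Bing,BL}. Durhuus and J\'onsson \cite{DJ} introduced the locally constructible (LC) $3$-spheres in connection with quantum gravity. Benedetti and Ziegler \cite{BZ} showed that a $3$-sphere is LC exactly when the removal of a tetrahedron leaves a collapsible ball, and that not every $3$-sphere is LC. This raises the problem of recognizing collapsible $3$-balls and LC $3$-spheres efficiently.

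Much is known when the input need not be a manifold. Optimal discrete Morse functions are NP-hard to compute \cite{EG,JP}, and Bauer and Rathod \cite{BR} proved that on $3$-complexes with $N$ faces the optimum is NP-hard to approximate within $O(N^{1-\varepsilon})$. Tancer \cite{Tancer} showed that collapsibility is NP-complete for $3$-complexes. The closest result to ours is due to Pat\'ak and Tancer \cite{PT}, who extended this to $3$-complexes that embed in $\mathbb R^3$. They also proved that shellability is NP-hard for $3$-balls, which does not decide collapsibility, since an unshellable ball may be collapsible. For $3$-manifolds, optimal discrete Morse functions can be computed efficiently when the dual graph has bounded treewidth \cite{BLPS}. To our knowledge, the complexity of the general case has remained open, even for balls and spheres. Recent hardness results for partitionability \cite{Woodroofe} and for moves between triangulations \cite{TT} do not cover it.

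Our main result settles this problem. Collapsibility of $3$-balls and local constructibility of $3$-spheres are NP-complete (Corollary~\ref{cor:np}), and the inapproximability found by Bauer and Rathod already occurs for $3$-spheres (Corollary~\ref{cor:gap}).

We build on two ideas that Durhuus and Pavelka \cite{DP} used to count triangulations. The first is that the interior edges of a nucleus, a certain kind of $3$-ball, are dual to a closed simple polyhedron, which admits no collapse. The second is that the vertices of a triangulation can be eliminated by one local operation for each edge of a spanning tree. These ideas fit together: a $3$-sphere is LC if and only if it has a spanning tree that pierces every closed simple subpolyhedron of its dual complex. We encode a truth assignment in $k$ edges of this tree, one for each variable, much as one removed triangle per variable is used in \cite{GPPTW}.

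The difficulty is that a simplicial sphere has many further vertices. Each of them contributes an edge to the tree, and this edge may pierce a polyhedron that was meant to survive. The key step removes this freedom. Where \cite{DP} inserts an arch along each edge of a tree, we move the endpoint of the edge to the boundary of a ball, by a variant of the vertex splitting of Collet, Eckmann and Younan \cite{CEY}. We then glue many copies of the ball so that there are fewer boundary vertices than copies. A pigeonhole argument with many copies of one complex was used earlier, for partitionability, in \cite{DGKM}.

Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:dual} expresses the number of critical faces in terms of sets of edges (Proposition~\ref{prop:defect}). Section~\ref{sec:circuit} encodes satisfiability in the problem of completing a given tree (Corollary~\ref{cor:tree}). Section~\ref{sec:vertices} eliminates the vertices of that tree (Theorems~\ref{thm:ball} and~\ref{thm:book}), and Section~\ref{sec:main} combines these steps (Theorem~\ref{thm:main}). We close in Section~\ref{sec:example} with an example and with the cases that our method leaves open.

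\section{Preliminaries}\label{sec:prelim}

\paragraph{Complexes and local moves.}
All complexes are finite and simplicial, and all manifolds are connected. We write $E(K)$ for the set of edges of $K$, and $f_i(K)$ for its number of $i$-dimensional faces. A \emph{$2$-to-$3$ flip} replaces tetrahedra $abcx$ and $abcy$, where $xy$ is not an edge, by $abxy$, $acxy$ and $bcxy$. It deletes the triangle $abc$ and creates the edge $xy$.

The \emph{contraction} $K/aa'$ of an edge $aa'$ is the image of $K$ under the identification of $a'$ with $a$. We call $aa'$ \emph{admissible} if $aa'y$ is a triangle for every common neighbour $y$ of $a$ and $a'$. If $K$ is a $3$-sphere and $\lk(a)\cap\lk(a')=\lk(aa')$, then $aa'$ is admissible and $K/aa'$ is a $3$-sphere \cite{DEGN}.

Two operations that preserve the underlying space are undone by contracting an admissible edge $aa'$. One is the \emph{stellar subdivision}, at a new vertex $a'$, of a face of positive dimension containing $a$. The other is the \emph{splitting} of a vertex $a$ of a $3$-sphere along a cycle $\gamma$ in its link: if $\gamma$ cuts the link into disks $D$ and $D'$, the star of $a$ is replaced by $(a*D)\cup(a'*D')\cup(aa'*\gamma)$.

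\paragraph{Collapses and Morse matchings.}
An \emph{elementary collapse} deletes a face that is properly contained in exactly one other face, together with that other face. A complex is \emph{collapsible} if such steps reduce it to a vertex. A \emph{Morse matching} is a matching in the Hasse diagram of the nonempty faces such that no directed cycle arises when matched pairs are directed upward and all other pairs downward. Unmatched faces are \emph{critical}. This is the usual combinatorial form of a discrete Morse function \cite{Forman,Chari}. We write $\mu(K)$ for the least number of critical faces.

A $3$-sphere is \emph{LC} if it arises from a tree of tetrahedra by repeatedly identifying two boundary triangles with a common edge. We need only the following characterization \cite[Corollary~2.11]{BZ}: a $3$-sphere $S$ is LC if and only if the ball $S-\Delta$, obtained by deleting a tetrahedron $\Delta$, is collapsible for some, equivalently for every, choice of $\Delta$.

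\paragraph{Generating sets and dual polyhedra.}

\begin{definition}
A set $C\subseteq E(K)$ is \emph{closed} if no triangle of $K$ has exactly two edges in $C$. The \emph{closure} of $A\subseteq E(K)$ is the smallest closed set containing $A$, and $A$ \emph{generates} $K$ if its closure is $E(K)$. Let $\rho(K,A)$ be the least number of edges that must be added to $A$ to obtain a generating set. For a closed $3$-manifold $M$ and a $3$-ball $B$, put
\[
\delta(M)=\rho(M,\varnothing)-f_0(M)+1,\qquad \rho(B)=\rho(B,E(\partial B)).
\]
\end{definition}

The closure is computed by repeatedly adding the third edge of a triangle. This never joins two components of the graph $A$. Hence a generating set of a connected complex is a connected spanning subgraph. In particular, $\delta(M)\ge0$, with equality exactly when some spanning tree generates $M$.

We often use the following \emph{cone rule}. Let $C$ be closed and let $G$ be a connected graph in $\lk(w)$ with all edges in $C$. If $C$ contains one edge from $w$ to $G$, then it contains all of them. It then also contains every edge of $\lk(w)$ with both ends in $G$.

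Each edge of a closed $3$-manifold is dual to a $2$-cell. A closed set $C$ meets each tetrahedron in a disjoint union of cliques. Therefore the $2$-cells dual to the edges outside $C$ form a polyhedron whose links are circles, theta graphs or copies of $K_4$, as in the analysis of nuclei in \cite[Section~4.1]{DP}. Such a polyhedron is called \emph{closed and simple}. A set of edges thus generates if and only if it pierces every nonempty closed simple subpolyhedron of the dual $2$-skeleton. We carry out all proofs in terms of closed sets.

\section{Collapsing via dual polyhedra}\label{sec:dual}

We first show that $\delta$ determines the number of critical faces. The statement is a form of the known relation between Morse matchings and erasability \cite{EG,JP,BLPS}, and we include the proof.

\begin{proposition}\label{prop:defect}
Every closed $3$-manifold $M$ satisfies $\mu(M)=2+2\delta(M)$. For a $3$-sphere $S$ and any tetrahedron $\Delta$ of $S$, the ball $S-\Delta$ is collapsible if and only if $\delta(S)=0$.
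\end{proposition}

\begin{proof}
Write $\delta=\delta(M)$, and let $A$ be a generating set with $f_0-1+\delta$ edges. Order the other edges as $e_1,\dots,e_s$, so that $e_i$ lies in a triangle $\tau_i$ whose remaining edges belong to $A\cup\{e_1,\dots,e_{i-1}\}$. The complex $K$ formed by the $1$-skeleton and the $\tau_i$ collapses onto the graph $A$, so it carries no nonzero $2$-cycle modulo $2$. Consequently the dual graph of $M$ stays connected when the edges dual to the $\tau_i$ are deleted. Choose a spanning tree of what remains, rooted at a tetrahedron $\Delta$.

Match each tetrahedron other than $\Delta$ with the triangle leading towards the root. Match $e_i$ with $\tau_i$, and match all vertices but one with the edges of a rooted spanning tree of $A$. This is a Morse matching. It leaves one vertex, $\delta$ edges and one tetrahedron critical, and hence $\delta$ triangles, because $\chi(M)=0$. If $\delta=0$, the matching collapses $M-\Delta$ onto $K$, then onto the tree $A$, and then onto a vertex.

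Conversely, take a Morse matching with $c_i$ critical $i$-faces. By acyclicity, the edges that are not matched with triangles generate $M$. There are $f_0-c_0+c_1$ of them, so $c_1\ge\delta+c_0-1$. The Morse inequalities give $c_0,c_3\ge1$ and $c_0+c_2=c_1+c_3$. The number of critical faces is therefore $2(c_1+c_3)\ge2\delta+2$. Finally, a collapse of $S-\Delta$ to a vertex is a Morse matching of $S$ with two critical faces, which forces $\delta(S)=0$.
\end{proof}

The next lemma lets us modify a complex without changing $\rho$.

\begin{lemma}\label{lem:contract}
Let $A\subseteq E(K)$ contain an admissible edge $aa'$, and let $\bar A$ be the image of $A\setminus\{aa'\}$ in $K/aa'$. Then $\rho(K,A)=\rho(K/aa',\bar A)$.
\end{lemma}

\begin{proof}
Let $C\subseteq E(K)$ contain $aa'$. Two distinct edges with the same image have the form $ay$ and $a'y$, and then $aa'y$ is a triangle. So the triangles containing $aa'$ require precisely that $C\setminus\{aa'\}$ be a union of fibres. Every other triangle maps onto a triangle of $K/aa'$, and every triangle of $K/aa'$ arises in this way. Hence the closed sets containing $aa'$ correspond bijectively to the closed sets of $K/aa'$. A set containing $aa'$ therefore generates $K$ if and only if its image generates $K/aa'$.
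\end{proof}

Our lower bound on $\delta$ compares the number of balls in a manifold with the number of their boundary vertices.

\begin{lemma}\label{lem:count}
Let $B$ be a $3$-ball with $k$ interior vertices. Suppose that a closed $3$-manifold $M$ contains $s\ge1$ copies of $B$ as subcomplexes with disjoint interiors, and that their boundaries have at most $b$ vertices altogether. Then
\[
\delta(M)\ge s\,(\rho(B)-k)-b+1.
\]
\end{lemma}

\begin{proof}
Let $A$ be a smallest generating set of $M$, and let $A_j$ consist of its edges that are interior to the $j$th copy $B_j$. A triangle containing an interior edge of $B_j$ belongs to $B_j$. So the closure of $E(\partial B_j)\cup A_j$ in $B_j$, together with all edges outside $B_j$, is a closed set containing $A$. It follows that $E(\partial B_j)\cup A_j$ generates $B_j$, and $|A_j|\ge\rho(B)$.

The graph $\bigcup_jA_j$ thus has at least $s\rho(B)$ edges on at most $b+sk$ vertices. Its cycle rank is at least $s\rho(B)-b-sk+1$. This is a lower bound for the cycle rank of $A$, which equals $\delta(M)$.
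\end{proof}

\section{From circuits to spanning trees}\label{sec:circuit}

In this section most of the spanning tree is prescribed. We show that it is NP-hard to decide whether it can be completed to a generating one.

\subsection{Plane circuits}

\begin{definition}
A \emph{plane circuit} is a connected acyclic directed multigraph drawn in the $2$-sphere without crossings. Its edges are called \emph{wires}, and its nodes are of the following types:
\begin{compactitem}
\item a \emph{variable} has no incoming wire and two outgoing wires, which carry the variable and its negation;
\item an \emph{AND} or \emph{OR} node has two incoming wires and one outgoing wire;
\item a \emph{fork} has one incoming wire and copies its value to any number of outgoing wires;
\item the unique \emph{terminal} has no outgoing wire and three incoming wires, all from the same fork.
\end{compactitem}
The circuit is \emph{satisfiable} if some assignment of the variables sends the value true to the terminal.
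\end{definition}

\begin{lemma}\label{lem:circuit}
Satisfiability of plane circuits is NP-hard.
\end{lemma}

\begin{proof}
Satisfiability is NP-hard for formulas with at most three literals per clause whose variable--clause incidence graph is drawn in the plane so that the positive occurrences of each variable are consecutive around it \cite{Lichtenstein,dBK}. Take a straight-line drawing of this embedded graph in which the clauses have distinct heights, and join them in order of height by a polygonal arc $\lambda$. After a perturbation, $\lambda$ avoids the variables and crosses the edges transversally, a polynomial number of times.

We remove the crossings by a standard device. Suppose that an edge carrying a literal $\ell$ crosses $\lambda$. Put a new clause $\ell\vee\bar y$ at the crossing and a new variable $y$ just beyond it, and let the rest of the edge carry $y$ in place of $\ell$. This preserves satisfiability. After treating the crossings in order along each edge, we have a plane formula whose drawing meets $\lambda$ exactly in the clauses.

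Distribute the literals by forks, and run a wire along $\lambda$, starting with the value $y_0\vee\bar y_0$ for a new variable $y_0$. Suppose that this wire reaches a clause with value $w$. Let $U$ and $V$ be the disjunctions of the literals arriving from the left and from the right. Fork the wire and continue with
\[
(U\wedge w)\vee(w\wedge V),
\]
omitting a term if no literal arrives from that side. No crossing is needed for this. The final value is that of the formula, and we send it through a fork to the terminal.
\end{proof}

\subsection{The sphere of a circuit}

Fix a plane circuit $\Phi$ with $k$ variables. We first turn it into a triangulated $2$-sphere $L$. A \emph{diamond} $(x,y;q,q')$ consists of two triangles $xqq'$ and $yqq'$. We call $x$ its \emph{control}, $y$ its \emph{output}, $q$ and $q'$ its \emph{sides}, and $qq'$ its \emph{middle edge}. Replace the parts of $\Phi$ as follows, where each symbol $\mathbf 1$ or $\mathbf 0$ stands for a new vertex, called an \emph{on-vertex} or an \emph{off-vertex}, respectively.
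\[
\begin{array}{l|l|l|l}
\text{part of }\Phi&\text{replacement}&\text{wires arrive at}&\text{wires leave from}\\\hline
\text{variable}&(\ell,\bar\ell;\mathbf 0,\mathbf 0)&&\ell,\ \bar\ell\\
\text{AND}&(u,y;u',\mathbf 0)&u,\ u'&y\\
\text{OR}&(\mathbf 1,y;u,u')&u,\ u'&y\\
\text{fork}&\text{a vertex }u&u&u\\
\text{terminal}&\text{a triangle }c_1c_2c_3&c_1,\ c_2,\ c_3&\\
\text{wire from }u\text{ to }v&(\mathbf 1,m;u,\mathbf 0)\text{ and }(\mathbf 1,v;m,\mathbf 0)&&
\end{array}
\]
In the last row, $m$ is a new vertex and the wire runs along the edges $um$ and $mv$. We draw the first diamond on the left of this path and the second on its right. At most three wires meet a diamond that replaces a node, so we can reflect it to fit their cyclic order. The result is a connected plane graph in which any two of the diamonds and the terminal triangle share at most one vertex.

The remaining faces of this graph correspond to the faces of $\Phi$, and we call them \emph{regions}. If a region has boundary walk $v_1,\dots,v_s$, fill it with the triangles
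\[
v_iv_{i+1}a_i,\qquad v_ia_{i-1}a_i,\qquad a_{i-1}a_ia\qquad(i\in\mathbb Z/s),
\]
where $a_1,\dots,a_s,a$ are new on-vertices, the \emph{fillers} of the region. This gives the simplicial $2$-sphere $L$.

The vertices $\ell$ and $\bar\ell$ are called \emph{literals}. Every vertex that is not a literal, an on-vertex or an off-vertex is called a \emph{signal}, and it is the output of exactly one diamond. Suppose that truth values are given to the literals. Declare on-vertices true and off-vertices false, and evaluate each signal $y$ from its diamond by
\begin{equation}\label{eq:gate}
y=x\wedge(q\vee q').
\end{equation}
This computes the circuit, whose value appears at each of $c_1,c_2,c_3$.

Now suspend $L$ with poles $o$ and $z$. For every diamond $(x,y;q,q')$, perform the $2$-to-$3$ flip at the triangle $zqq'$, creating the edge $xy$. Perform one more flip at $c_1c_2c_3$, creating $oz$. These flips involve disjoint pairs of tetrahedra and create distinct new edges. Let $X$ be the resulting $3$-sphere. Its triangles are
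\begin{compactenum}[(a)]
\item the triangles of $L$ other than $c_1c_2c_3$;
\item $ouv$ for every edge $uv$ of $L$, and $zuv$ for every edge $uv$ of $L$ that is not a middle edge;
\item $xyq$, $xyq'$ and $xyz$ for every diamond $(x,y;q,q')$;
\item $ozc_1$, $ozc_2$ and $ozc_3$.
\end{compactenum}
Let $T$ consist of the edges created by the flips, the edges from $o$ to all on-vertices, and the edges from $z$ to all off-vertices. Then $T$ is a spanning forest with $k+1$ components: the $k$ edges $\ell\bar\ell$, and one tree containing all other vertices. In particular, $\rho(X,T)\ge k$.

\begin{proposition}\label{prop:logic}
We have $\rho(X,T)=k$ if and only if $\Phi$ is satisfiable.
\end{proposition}

\begin{proof}
\emph{Suppose that $\rho(X,T)=k$.} Let $T\cup F$ generate $X$, where $|F|=k$. Then $T\cup F$ is a spanning tree. Literals of different variables are not adjacent, so for each variable $F$ contains exactly one edge from one of its two literals, say $\ell$, to a vertex $w$ of the large component of $T$. The vertex $w$ is a pole, an on-vertex, an off-vertex, or the vertex $m$ of the wire leaving $\ell$.

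If $w$ is $z$ or an off-vertex, call the variable \emph{undecided} and make both its literals false. Otherwise make $\ell$ true and $\bar\ell$ false. Evaluate the signals by \eqref{eq:gate}, and form the disjoint sets
\[
V_1=\{o\}\cup\{\text{true vertices}\},\qquad
V_0=\{z\}\cup\{\text{off-vertices}\}\cup\{\text{literals of undecided variables}\}.
\]
Let $C$ consist of $T$, the edges with both ends in $V_1$, and the edges with both ends in $V_0$. Then $F\subseteq C$; when $w=m$, this holds because $m$ has the same value as $\ell$.

Assume that the $c_i$ are false, so that they lie in neither $V_0$ nor $V_1$. We claim that $C$ is closed. An edge that was not created by a flip belongs to $C$ if and only if its ends lie in the same set $V_i$. By transitivity, no triangle of type (a) or (b) has exactly two edges in $C$. A triangle of type (d) has only the edge $oz$ in $C$. For a triangle $xyt$ of type (c), where $t\in\{q,q',z\}$, we must show that $xt\in C$ if and only if $yt\in C$.
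\begin{compactitem}
\item If $t$ lies in neither set, then neither edge is in $C$.
\item Let $t\in V_0$. The control and the output of a diamond lie in $V_0$ when they are the literals of an undecided variable. In all other cases neither of them does.
\item Let $t\in V_1$. Then $t$ is a true side, so the diamond does not replace a variable. By \eqref{eq:gate}, $x\in V_1$ if and only if $y\in V_1$.
\end{compactitem}
Thus $C$ is a closed set that contains $T\cup F$ and misses $oc_1$, a contradiction. Hence the $c_i$ are true. Since \eqref{eq:gate} is monotone, they remain true when the undecided variables receive arbitrary values. So $\Phi$ is satisfiable.

\smallskip
\emph{Suppose that $\Phi$ is satisfiable.} Fix a satisfying assignment. Add to $T$ the $k$ edges from $o$ to the true literals, and let $C$ be the closure. Call a vertex $v$ of $L$ \emph{marked} if at least one of $ov$ and $zv$ is in $C$, and \emph{saturated} if both are. All on-vertices and off-vertices are marked.

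Consider a diamond $(x,y;q,q')$ with $ox,oq\in C$. The triangles $oxq$, $xyq$ and $oyq$ show in turn that $xq$, $yq$ and $oy$ are in $C$. The same argument applies to $q'$. By induction along the circuit, $ov\in C$ for every true vertex $v$. In particular $oc_1\in C$, and the triangle $ozc_1$ shows that $c_1$ is saturated. We spread saturation by two rules.
\begin{compactenum}[(i)]
\item If $uv$ is an edge of $L$ but not a middle edge, $u$ is saturated and $v$ is marked, then $v$ is saturated. Indeed, one of the triangles $ouv$ and $zuv$ gives $uv\in C$, and the other then gives the missing edge.
\item For every diamond, $zx\in C$ if and only if $zy\in C$, by the triangle $xyz$.
\end{compactenum}
Call a region saturated if all its fillers are. The fillers of a region are marked and induce a connected graph, each boundary vertex is adjacent to one of them, and no middle edge contains a filler. By (i), a region is saturated as soon as one of its boundary vertices is. Moreover, every marked vertex on the boundary of a saturated region is saturated.

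Suppose that the region on the left of a wire is saturated. The control of the first diamond of the wire is an on-vertex on the boundary of this region, so it is saturated. By (ii), the vertex $m$ is marked. It lies on the boundary of the regions on both sides of the wire. Hence $m$ is saturated, and so is the region on the right. The second diamond gives the same conclusion from right to left. Since $c_1$ is saturated and any two regions are connected by crossing wires, all regions are saturated.

Every vertex of $L$ is a filler or lies on the boundary of a region, so all marked vertices are saturated. These include all on-vertices and all true literals. Every signal and every false literal is joined to one of those by a path of edges $xy$ of diamonds. By (ii), these vertices are marked too, and hence saturated. The triangles $ouv$ now put every edge of $L$ into $C$. The remaining edges lie in $T$, so $C=E(X)$.
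\end{proof}

We finally replace each pair of literals by a single vertex.

\begin{corollary}\label{cor:tree}
From $\Phi$ one can construct in polynomial time a $3$-sphere $X'$ and a tree $T'$ in $X'$ containing all but $k$ vertices, such that $\rho(X',T')=k$ if $\Phi$ is satisfiable and $\rho(X',T')>k$ otherwise.
\end{corollary}

\begin{proof}
Let $(\ell,\bar\ell;q,q')$ replace a variable. The common neighbours of $\ell$ and $\bar\ell$ in $X$ are $q,q',z$ and $o$. Subdivide the edge $o\bar\ell$ stellarly at a new vertex $o'$, and add $oo'$ to $T$. Since $o\ell\bar\ell$ is not a triangle, $o'$ is not adjacent to $\ell$, and only the common neighbours $q,q',z$ remain. The triangle $qq'z$ was deleted by a flip. Hence $\lk(\ell)\cap\lk(\bar\ell)$ is the cycle on $q,q',z$, which is $\lk(\ell\bar\ell)$, and contracting $\ell\bar\ell$ gives a $3$-sphere.

Neither step changes the links of the other literals, so we can treat all variables in turn. By Lemma~\ref{lem:contract}, neither step changes $\rho$. Now apply Proposition~\ref{prop:logic}.
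\end{proof}

\section{Eliminating the vertices of the tree}\label{sec:vertices}

Nothing forces a generating tree of $X'$ to contain $T'$. We therefore construct a sphere in which the vertices of $T'$ are too scarce to be of use.

\subsection{From a tree to the boundary of a ball}

\begin{theorem}\label{thm:ball}
Let $X$ be a $3$-sphere and let $T$ be a tree in $X$ containing all but $k$ vertices. One can construct in polynomial time a $3$-ball $B$ with exactly $k$ interior vertices and $\rho(B)=\rho(X,T)$, together with a Hamiltonian cycle in the graph of $\partial B$.
\end{theorem}

\begin{proof}
Call the $k$ vertices outside $T$ \emph{free}, and choose a vertex $b$ of $T$. Subdivide stellarly a tetrahedron containing $b$ at $b'$, then a tetrahedron containing $bb'$ at $b''$, and then one containing $bb'b''$ at $b'''$. Deleting the tetrahedron $bb'b''b'''$ leaves a ball $B$. The edges $bb',bb'',bb'''$ generate $\partial B$. By Lemma~\ref{lem:contract}, the forest $F=T$ satisfies
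\begin{equation}\label{eq:inv}
\rho\bigl(B,E(\partial B)\cup F\bigr)=\rho(X,T).
\end{equation}
Moreover, each component of $F$ contains exactly one boundary vertex, and the interior vertices outside $F$ are exactly the free ones. We remove the edges of $F$ one at a time, preserving these two properties and \eqref{eq:inv}.

If $F$ has an edge, then it has an edge $av$ with $a$ on the boundary and $v$ in the interior. Close $B$ to a sphere by coning $\partial B$ from a new vertex $\infty$. In this sphere, the link of $a$ is a $2$-sphere containing the nonadjacent vertices $v$ and $\infty$. Its graph is $3$-connected, so it contains three internally disjoint paths $P_1,P_2,P_3$ from $v$ to $\infty$.

Split $a$ along the cycle $P_2\cup P_3$ into $a_1$ and $a'$, with $P_1$ on the side of $a'$. Then split $a'$ into $a_2$ and $a_3$ along the cycle formed by $P_1$ and the edges $va_1$ and $a_1\infty$. The new sphere contains the tetrahedra $a_1a_2a_3v$ and $a_1a_2a_3\infty$. Let $B^\circ$ be the ball obtained by deleting $\infty$.

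The ball $B$ is recovered from $B^\circ$ by contracting two admissible boundary edges, and these contractions map $\partial B^\circ$ onto $\partial B$. Lift $F$ to $B^\circ$ by replacing each edge $ay$ with one edge $a_iy$, using $a_1v$ for $av$. By Lemma~\ref{lem:contract}, \eqref{eq:inv} holds for $B^\circ$ and the lifted forest.

Since $v$ is interior, the tetrahedron $a_1a_2a_3v$ meets $\partial B^\circ$ exactly in the triangle $a_1a_2a_3$. Deleting this tetrahedron and this triangle leaves a ball with the same edges. The deleted triangle consists of boundary edges, so it imposes no condition. The new boundary edges are $a_1v$, $a_2v$ and $a_3v$, which were already in the closure of the boundary edges and $a_1v$. Hence \eqref{eq:inv} persists when $a_1v$ is dropped from the forest. As $v$ now lies on the boundary, the other two properties persist as well.

When $F$ has no edges left, only the free vertices are interior, and \eqref{eq:inv} reads $\rho(B)=\rho(X,T)$. Each step adds two vertices, and a complex of dimension three has polynomially many faces in terms of its vertices. So the procedure takes polynomial time.

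To finish, subdivide stellarly all triangles of $\partial B$ and then all its original edges. Each subdivision is undone by contracting an admissible boundary edge, so $\rho(B)$ is unchanged, and no interior vertex is created. The boundary is now a barycentric subdivision, so each of its $3$-cycles bounds a triangle. A triangulated $2$-sphere with this property has a Hamiltonian cycle \cite{Whitney}, which can be found in linear time \cite{AKS}.
\end{proof}

\subsection{Gluing balls along few vertices}

\begin{theorem}\label{thm:book}
Let $B$ be a $3$-ball with $k$ interior vertices and a Hamiltonian cycle $u_1,\dots,u_r$ in its boundary, and let $p\ge r$ be a prime. In time polynomial in $p$ and the size of $B$, one can construct a $3$-sphere $S(B,p)$ with the following properties.
\begin{compactenum}
\item It contains $p^2$ copies of $B$ with disjoint interiors, whose boundaries have $rp$ vertices altogether.
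\item If $\rho(B)=k$, then it is generated by a spanning tree. This tree can be chosen to contain a spanning tree of a fixed tetrahedron $\Delta_0$ lying outside the copies of $B$.
\end{compactenum}
\end{theorem}

\begin{proof}
\emph{The construction.} Let $\Gamma$ be a cycle that passes through $r$ groups of vertices
\[
(i,0),(i,1),\dots,(i,p-1)\qquad(i=1,\dots,r)
\]
in this order, with one extra vertex after each group. For each $(\alpha,\beta)\in(\mathbb Z/p)^2$, take a copy of $B$ with its own interior vertices, and identify its vertex $u_i$ with $(i,\alpha i+\beta)$. Since $p\ge r$ is prime, two copies share at most one vertex. No edge of a copy is an edge of $\Gamma$, because a copy has one vertex in each group and no extra vertex. Index the copies as $B_j$, with $j\in\mathbb Z/p^2$.

The Hamiltonian cycle cuts $\partial B_j$ into two disks $D_j^-$ and $D_j^+$. For each $i$, taken modulo $r$, the edge $u_iu_{i+1}$ of $B_j$ forms a cycle with the arc of $\Gamma$ from $u_i$ to $u_{i+1}$. Cone this cycle from a new vertex, and call the cone an \emph{ear}. Adding the $r$ ears to $D_j^\pm$ gives a disk $Q_j^\pm$ with boundary $\Gamma$. The disks $Q_j^+$ and $Q_{j+1}^-$ meet exactly in $\Gamma$, so their union is a $2$-sphere. Cone it from a new vertex $w_j$. Let $S(B,p)$ be the union of the $B_j$ and these cones.

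By the observations above, distinct simplices have distinct vertex sets, so this is a simplicial complex. To see that it is a $3$-sphere, view $S^3$ as an open book with binding $\Gamma$ and disks as pages. On the $j$th of $p^2$ chosen pages, inscribe the polygon $u_1\dots u_r$ of $B_j$, and thicken it to a lens with this polygon as its rim. The lens is $B_j$, the rest of the page consists of the ears, and the chamber between two consecutive pages is the cone with apex $w_j$. This proves the first property.

\emph{The spanning tree.} Suppose that $\rho(B)=k$. Let $e_0$ be the edge of $\Gamma$ between the last extra vertex and $(1,0)$. Let $A$ consist of
\begin{compactitem}
\item the edges of $\Gamma$ other than $e_0$;
\item one edge from the apex of each ear, and from each $w_j$, to a vertex of $\Gamma$;
\item for each $j$, a set of $k$ edges that generates $B_j$ together with $E(\partial B_j)$.
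\end{compactitem}
Then $|A|=f_0-1$. Let $C$ be the closure of $A$. For $i<r$, the arc of $\Gamma$ from $u_i$ to $u_{i+1}$ avoids $e_0$. By the cone rule, $C$ contains all edges of the corresponding ear, including $u_iu_{i+1}$.

Each disk $D_j^\pm$ is a triangulated polygon without interior vertices. So each of its edges $u_iu_h$ with $h\ge i+2$ lies in a triangle $u_iu_gu_h$ with $i<g<h$. By induction on $h-i$, all edges of $\partial B_j$ lie in $C$, and hence so do all edges of $B_j$. The boundary of the last ear of $B_j$ now lies in $C$, except possibly for $e_0$. The cone rule gives all edges of that ear, including $e_0$, and then all edges at the vertices $w_j$. Thus $A$ generates, and it is a spanning tree because it has $f_0-1$ edges.

Let $\Delta_0$ be spanned by $w_0$, the apex of an ear of $B_0$, and an edge $e\ne e_0$ of $\Gamma$ in that ear. If the edges of $A$ at these two apexes are chosen to end on $e$, then $A$ contains a spanning tree of $\Delta_0$.
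\end{proof}

\section{Equivalent decision problems}\label{sec:main}

\begin{theorem}\label{thm:main}
Given a plane circuit $\Phi$ and an integer $n\ge1$, one can construct a $3$-sphere $S$, in time polynomial in $n$ and the size of $\Phi$, for which the following are equivalent:
\begin{compactenum}
\item $\Phi$ is satisfiable;
\item $S$ is locally constructible;
\item the ball $S-\Delta$ is collapsible, where $\Delta$ is any fixed tetrahedron;
\item $\mu(S)=2$;
\item $\mu(S)\le2n+2$.
\end{compactenum}
Moreover, $S$ has at most $nN_1$ tetrahedra, where $N_1$ does not depend on $n$ and is polynomially bounded in the size of $\Phi$.
\end{theorem}

The equivalence $(2)\Leftrightarrow(3)$ is the theorem of Benedetti and Ziegler quoted in Section~\ref{sec:prelim}, and $(3)\Leftrightarrow(4)$ is Proposition~\ref{prop:defect}. Since $(4)\Rightarrow(5)$ is trivial, it remains to construct $S$ and prove $(1)\Rightarrow(4)$ and $(5)\Rightarrow(1)$.

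\begin{proof}
Corollary~\ref{cor:tree} and Theorem~\ref{thm:ball} give a ball $B$ with $k$ interior vertices and a Hamiltonian boundary cycle, of length $r$ say. We have $\rho(B)=k$ if $\Phi$ is satisfiable, and $\rho(B)>k$ otherwise. Choose a prime $p$ with $r<p\le2r$. Put $S_1=S(B,p)$ and $N_1=f_3(S_1)$.

Given $S_i$, delete from it a tetrahedron outside the copies of $B$. Delete $\Delta_0$ from a new copy of $S_1$, and identify the two boundaries. Call this connected sum $S_{i+1}$, and put $S=S_n$.

\smallskip\noindent$(1)\Rightarrow(4)$:
Let $A_1$ be the generating tree of $S_1$ from Theorem~\ref{thm:book}. The $2$-skeleton of $S_{i+1}$ is the union of the $2$-skeleta of its two summands. So a generating set of $S_i$, together with the edges of $A_1$ outside $\Delta_0$, generates $S_{i+1}$. This adds $f_0(S_1)-4$ edges, one for each new vertex. Hence $\delta(S_{i+1})\le\delta(S_i)$. By induction $\delta(S)=0$, and so $\mu(S)=2$.

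\smallskip\noindent$(5)\Rightarrow(1)$:
Suppose that $\Phi$ is not satisfiable. The sphere $S$ contains $np^2$ copies of $B$ with disjoint interiors, whose boundaries have at most $nrp$ vertices. Lemma~\ref{lem:count} gives
\[
\delta(S)\ge np^2-nrp+1>n.
\]
By Proposition~\ref{prop:defect}, $\mu(S)>2n+2$.
\end{proof}

\begin{corollary}\label{cor:np}
It is NP-complete to decide whether a given simplicial $3$-ball is collapsible, whether a given simplicial $3$-sphere is locally constructible, and whether a given simplicial $3$-sphere has a Morse matching with two critical faces.
\end{corollary}

\begin{proof}
A sequence of collapses is a certificate for the first problem, and a generating spanning tree is one for the other two. Hardness follows from Lemma~\ref{lem:circuit} and Theorem~\ref{thm:main} with $n=1$.
\end{proof}

\begin{corollary}\label{cor:gap}
Fix $\varepsilon>0$ and a triangulated closed $3$-manifold $M$. Given a triangulation $M'$ of the same manifold with $N$ tetrahedra, it is NP-hard to distinguish the case $\mu(M')\le\mu(M)$ from the case $\mu(M')>\mu(M)\,N^{1-\varepsilon}$. In particular, it is NP-hard to approximate $\mu$ on $3$-spheres within a factor $N^{1-\varepsilon}$.
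\end{corollary}

\begin{proof}
We may assume $\varepsilon<1$. As in the proof of Theorem~\ref{thm:main}, attach $n$ copies of $S_1$ by connected sums, but start from $M$. Call the result $M'$. The same two arguments give $\delta(M')\le\delta(M)$ if $\Phi$ is satisfiable, and $\delta(M')>n$ otherwise.

Put $N_2=N_1+f_3(M)$, so that $N\le nN_2$. Take $n=(\mu(M)N_2)^{\lceil1/\varepsilon\rceil}$, which is polynomially bounded in the size of $\Phi$. Then
\[
\mu(M)\,N^{1-\varepsilon}\le\mu(M)N_2\,n^{1-\varepsilon}\le n,
\]
and Proposition~\ref{prop:defect} completes the proof.
\end{proof}

Every $3$-sphere with $N$ tetrahedra has $O(N)$ faces, so even the empty matching achieves the factor $O(N)$. The exponent in Corollary~\ref{cor:gap} is therefore optimal. Unless $\mathrm P=\mathrm{NP}$, so is the dimension, by \cite{LLT}.

\section{An example and further remarks}\label{sec:example}

The gluing of Theorem~\ref{thm:book} can be seen at work on the smallest nontrivial nucleus $N_{\min}$ of \cite[Table~1]{DP}. This ball has $35$ tetrahedra and $11$ vertices, all on the boundary, and each of its interior triangles has at most one boundary edge. Its boundary edges therefore form a proper closed set, so that $k=0$ and $\rho(N_{\min})\ge1$. In the labelling of \cite{DP}, the sequence
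\[
1,\ 4,\ 5,\ 6,\ 11,\ 9,\ 10,\ 3,\ 2,\ 7,\ 8
\]
is a Hamiltonian cycle in the boundary. The sphere $S(N_{\min},13)$ contains $169$ copies of the nucleus on $143$ vertices. By Lemma~\ref{lem:count} it has $\delta\ge27$, so each of its Morse matchings has at least $56$ critical faces. Unlike the obstructions of \cite{BZ,BL}, this argument uses no knot theory.

\begin{remark}
Shellable and constructible $3$-spheres are LC \cite{BZ}, so the spheres obtained from unsatisfiable circuits are neither shellable nor constructible. We have not shown that satisfiable circuits give spheres with either property, and we do not settle the complexity of recognizing these two classes. The two classes were recently shown to be different by Benedetti and Menara \cite{BM}.
\end{remark}

\end{document}
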